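\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\title[Positive speed for the long range one-cookie random walk]{A short proof of positive speed for the long range one-cookie random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A walk on the integers makes a jump with law $q$, supported in $\{-1,0,\dots,L\}$, on its first visit to a vertex, and a symmetric nearest-neighbour step on later visits. Collevecchio, Hamza and Nguyen proved that its speed is positive under a condition on the tail of $q$. We give a short, self-contained proof of their theorem. It only requires the mean of $q$ to exceed $2$, the threshold conjectured by Davis and Peterson.
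\end{abstract}
\maketitle

\section{Introduction}
In a cookie (or excited) random walk, every vertex holds a supply of cookies. The walker eats one per visit and receives a drift in return, and it moves symmetrically from vertices where the supply is exhausted. It can therefore lose a lot of time in a region that it has already emptied, and it may be transient and still have speed zero.

The model goes back to Benjamini and Wilson \cite{BW} and Zerner \cite{Z}; see \cite{KZ} for a survey. For nearest-neighbour walks on $\Z$, Mountford, Pimentel and Valle \cite{MPV} obtained positive speed when there are sufficiently many cookies. Basdevant and Singh \cite{BS} then used branching processes with migration to show that the speed is positive exactly when the total drift $\delta$ stored at a vertex exceeds $2$. Davis and Peterson \cite{DP} allowed longer jumps, proved that transience is equivalent to $\delta>1$, and conjectured that positive speed is again equivalent to $\delta>2$. Nguyen \cite{N} confirmed this for a model whose long jumps go backwards.

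For one cookie per vertex and long jumps forwards, Collevecchio, Hamza and Nguyen \cite{CHN} proved positive speed under a stronger hypothesis. They group vertices into blocks, couple the motion between blocks with a nearest-neighbour cookie walk through the arrow systems of \cite{HS}, and apply the theorem of \cite{BS}. We know of no other proof of their result.

Here we give a direct proof, valid for all $\delta>2$. The walk jumps over a fraction at least $1-1/\delta$ of the cookies for good, so it leaves behind a drift of at least $\delta-1$ per vertex. When it backtracks it cannot jump over any of them. If $\delta-1>1$, this makes the mean cost of a backtrack finite. The only results we use without proof are the strong law of large numbers and textbook facts about martingales.

Several of the ideas are borrowed. The martingale \eqref{eq:mart} and the computation of the leftover drift are due to Zerner \cite{Z}, and \cite{DP} adapted his method to long jumps. Estimating backtracks through leftover cookies is central to \cite{MPV}. Cut times are used as in Sznitman and Zerner \cite{SZ} and in \cite{CHN}, and we describe them by irreducible bridges, as Kesten \cite{K} did for self-avoiding walks. Berger \cite{B} glued independent regeneration pieces backwards to describe the past of a walk in a random environment. What we add is the explicit bound of Proposition~\ref{prop:back} and the observation, Lemma~\ref{lem:sum}, that first moments suffice to average it.

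\section{Main results}
Write $[m,n]_\Z=[m,n]\cap\Z$. The following assumption is in force throughout.

\begin{assumption}\label{asm}
$L\ge1$ is an integer and $q$ is a probability measure on $[-1,L]_\Z$ with $q(L)>0$.
\end{assumption}

The one-cookie random walk $Y$ starts at $Y_0=0$. Given $\Fcal_t=\sigma(Y_0,\dots,Y_t)$, the step $Y_{t+1}-Y_t$ has law $q$ if $Y_t\notin\{Y_0,\dots,Y_{t-1}\}$, in which case we say that this step \emph{eats the cookie} at $Y_t$. Otherwise the step is uniform on $\{-1,1\}$. Set
$$\delta=\sum_{k=-1}^L kq(k),\qquad Q(j)=\sum_{k\ge j}q(k).$$

\begin{thm}\label{th:main}
If $\delta>2$, then $Y_t/t$ converges a.s.\ to a constant in $(0,\infty)$. In particular, this holds if there are integers $c\ge3$ and $\ell\ge3c$ with
\begin{equation}\label{eq:CHN}
2\Big(1-\frac{c-1}{\ell}\Big)Q(\ell+c-1)-1>\frac2c .
\end{equation}
\end{thm}

\begin{Ex}
If $q(L)=1-\eps$ and $q(-1)=\eps$, the speed is positive for $\eps<(L-2)/(L+1)$. For $L=15$ this reads $\eps<13/16$, while the range obtained in \cite{CHN} is $\eps<1/66$.
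\end{Ex}

\begin{rmk}\label{rmk}\
\begin{itemize}
\item[i.] The second assertion of Theorem~\ref{th:main} is the main theorem of \cite{CHN} (Theorem 2.1 there). It follows from the first: since $\ell+c-1\ge11$, condition \eqref{eq:CHN} forces $Q(11)>1/2$, and so $\delta\ge 11Q(11)-(1-Q(11))>5$.
\item[ii.] The first assertion is the sufficiency of $\delta>2$ in \cite[Conjecture 1.8]{DP}, for this model. We do not address necessity.
\end{itemize}
\end{rmk}

\section{Existence of the speed}
From now on $\delta>1$. The existence of the speed is proved in \cite[Proposition 3.1]{CHN}, using results of \cite{DP} and an idea of Zerner. We include a proof, both to be self-contained and because we need the exact law of the path between cut times.

Let $R_t=\mathrm{card}\{Y_0,\dots,Y_{t-1}\}$ be the number of cookies eaten in the first $t$ steps, and let $T_n=\inf\{t\ge0: Y_t\ge n\}$ for $n\in\Z$. Two facts are immediate from the definition of $Y$. First,
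\begin{equation}\label{eq:mart}
(Y_t-\delta R_t)_{t\ge0}\ \text{ is a martingale.}
\end{equation}
Second, suppose that at a stopping time the walk is in $[x,\infty)$ and no cookie there has been eaten. Then, given the past, it moves like a translated copy of $Y$ until it has left $[x,\infty)$. We call this the \emph{restart property}.

\begin{lem}\label{lem:escape}
For every $n\ge0$ we have $T_n<\infty$ a.s.\ and $\delta\,\E[R_{T_n}]\le n+L$. Moreover, the event $G=\{Y_t\ge0\text{ for all }t\}$ has probability $\alpha>0$.
\end{lem}

\begin{proof}
The submartingale $Y_{t\wedge T_n}$ is bounded above by $n+L$, so it converges a.s. The walk itself cannot converge, because a step of size $0$ is followed by a step $\pm1$. Hence $T_n<\infty$. By \eqref{eq:mart}, $\delta\,\E[R_{t\wedge T_n}]=\E[Y_{t\wedge T_n}]\le n+L$, and we let $t\to\infty$.

Let $\beta_m=\P(Y_t>-L\text{ for all }t\le T_m)$, which decreases to $\beta=\P(Y_t>-L\text{ for all }t)$. For $0\le y<n$ we have $y\le Y_{T_y}<y+L$. By the restart property at $T_y$, the cookie at $y$ is uneaten at time $T_n$ with probability at most $\beta_{n-y-L}$. Therefore
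$$n-\frac{n+L}{\delta}\le n-\E[R_{T_n}]\le\sum_{y=0}^{n-1}\beta_{n-y-L}.$$
Dividing by $n$ and letting $n\to\infty$ gives $\beta\ge1-1/\delta$. Restarting after a first step of size $L$, we get $\alpha\ge q(L)\beta>0$.
\end{proof}

A \emph{path} is a finite or infinite sequence $w(0)=0,w(1),\dots$ with steps in $[-1,L]_\Z$. We call $r$ a \emph{cut time} of $w$ if $w(s)<w(r)$ for all $s<r$ and $w(s)\ge w(r)$ for all $s\ge r$. A \emph{bridge} is a finite path, with at least one step, whose initial and final times are cut times. It is \emph{irreducible} if it has no other cut time. The final position $X(w)\ge1$ of a bridge is its \emph{length}. Splitting at cut times, we can write each bridge in exactly one way as a concatenation of (translated) irreducible bridges.

For a finite path $w$, let $\pi(w)$ be the probability that $Y$ begins with $w$. If the final time of $v$ is a cut time of $v$, and $w$ is a bridge, then by the restart property their concatenation satisfies
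\begin{equation}\label{eq:mult}
\pi(vw)=\pi(v)\pi(w).
\end{equation}

\begin{prop}\label{prop:cut}
Almost surely $Y$ has infinitely many cut times $\tau_0<\tau_1<\cdots$. The pieces $\omega_j=(Y_{\tau_{j-1}+s}-Y_{\tau_{j-1}})_{0\le s\le\tau_j-\tau_{j-1}}$, $j\ge1$, are i.i.d., with $\P(\omega_j=w)=\pi(w)$ for each irreducible bridge $w$. Their lengths $X_j=X(\omega_j)$ have finite mean, and
\begin{equation}\label{eq:speed}
\lim_{t\to\infty}\frac{Y_t}{t}=\frac{\E[X_1]}{\E[\tau_1-\tau_0]}\in[0,\infty)\quad\text{a.s.}
\end{equation}
\end{prop}

\begin{proof}
Let $A_n$ be the event that $T_n$ is a cut time. The restart property gives $\P(A_n\,|\,\Fcal_{T_n})=\alpha$, so $\P(\bigcup_{i\ge m}A_i\,|\,\Fcal_{T_n})\ge\alpha$ for all $n\ge m$. Since $T_n\ge n/L$, L\'evy's zero-one law shows that $\bigcup_{i\ge m}A_i$ has probability one for each $m$. Thus there are infinitely many cut times.

Let $\omega_0$ be the path up to time $\tau_0$, let $v$ be one of its possible values, and let $w_1,\dots,w_m$ be irreducible bridges, $m\ge0$. We have $(\omega_0,\dots,\omega_m)=(v,w_1,\dots,w_m)$ exactly when $Y$ begins with $vw_1\cdots w_m$ and afterwards never goes below the endpoint of this path. By \eqref{eq:mult} and the restart property, this has probability $\alpha\pi(v)\pi(w_1)\cdots\pi(w_m)$. The case $m=0$ shows that $\sum_v\alpha\pi(v)=1$, so summing over $v$ gives the law of $(\omega_j)_{j\ge1}$.

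Let $N_n=\mathrm{card}\{k:Y_{\tau_k}<nL\}\le nL$. The times $T_0,T_L,\dots,T_{(n-1)L}$ are distinct and precede $T_{nL}$, so $\E[N_n]\ge\alpha n$. By the strong law, $N_n/n\to L/\E[X_1]$ a.s., and bounded convergence gives $\E[X_1]\le L/\alpha$. Finally, \eqref{eq:speed} follows from the strong law, since $Y_{\tau_k}\le Y_t<Y_{\tau_{k+1}}$ when $\tau_k\le t<\tau_{k+1}$.
\end{proof}

We need one more form of the strong law. Let $(F_t)$ be a finite non-decreasing process with $F_{\tau_j}-F_{\tau_{j-1}}=f(\omega_j)$ for all $j\ge1$. Since $\tau_k\le T_n\le\tau_{k+1}$ when $Y_{\tau_k}<n\le Y_{\tau_{k+1}}$,
\begin{equation}\label{eq:lln}
\lim_{n\to\infty}\frac{F_{T_n}}{n}=\frac{\E[f(\omega_1)]}{\E[X_1]}\in[0,\infty]\quad\text{a.s.}
\end{equation}

\section{Leftover cookies}
For a bridge $w$, let $H(w)$ be the number of vertices of $[0,X(w)]_\Z$ that $w$ does not visit. The cookies at these vertices are the \emph{leftovers} of $w$. Put $H_j=H(\omega_j)$.

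\begin{lem}\label{lem:left}
We have $\delta\,\E[H_1]\ge(\delta-1)\,\E[X_1]$.
\end{lem}

\begin{proof}
Note that $R_{\tau_j}-R_{\tau_{j-1}}=X_j-H_j$. By \eqref{eq:lln}, Fatou's lemma and Lemma~\ref{lem:escape}, $\E[X_1-H_1]/\E[X_1]\le\liminf_n\E[R_{T_n}]/n\le1/\delta$.
\end{proof}

We next measure how strongly leftovers resist a backtrack. Let $Z_n$ be the number of backward steps of $Y$ between the times $T_n$ and $T_{n+1}$ that land in $[0,\infty)$. Given an integer $a\ge L$ and bridges $w_1,w_2,\dots$, define
\begin{equation}\label{eq:W}
s_0=W_0=a,\qquad s_j=s_{j-1}+X(w_j),\qquad W_j=W_{j-1}\,\frac{s_j}{s_j+\delta H(w_j)} .
\end{equation}
When $\pi(w)>0$, we write $\P_w$ and $\E_w$ for probability and expectation given that $Y$ begins with $w$. In the next statement the bridges are numbered from right to left, in the order in which a backtrack meets them.

\begin{prop}\label{prop:back}
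If $w=w_m\cdots w_2w_1$ has length $n$ and $\pi(w)>0$, then
$$\E_w[Z_n]\le\sum_{j=1}^m X(w_j)\,W_{j-1}.$$
\end{prop}

\begin{proof}
Under $\P_w$, the path $w$ ends at time $T_n$. Call $n+a-x$ the \emph{depth} of the vertex $x$. By \eqref{eq:mart}, the depth of the stopped walk,
$$D_t=n+a-Y_{t\wedge T_{n+1}},\qquad t\ge T_n,$$
is a supermartingale. It starts at $s_0$, increases by at most one at each step, and is non-negative because $a\ge L$. We use the maximal inequality: a non-negative supermartingale started at $s$ reaches $[d,\infty)$ with probability at most $s/d$.

Let $\sigma_j=\inf\{t\ge T_n:D_t=s_j\}$ and $p_j=\P_w(\sigma_j<\infty)$, so that $p_0=1$. Let $1\le j\le m$. The leftovers of $w_j$ lie at depths strictly between $s_{j-1}$ and $s_j$. None of them has been eaten at time $\sigma_{j-1}$, and if $\sigma_j<\infty$ then all of them have been eaten at time $\sigma_j$. On $\{\sigma_{j-1}<\infty\}$, the process
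$$D_t+\delta\big(R_{t\wedge T_{n+1}}-R_{\sigma_{j-1}}\big),\qquad t\ge\sigma_{j-1},$$
is a non-negative martingale started at $s_{j-1}$, and it is at least $s_j+\delta H(w_j)$ at time $\sigma_j$ if that time is finite. Hence $p_j\le p_{j-1}s_{j-1}/(s_j+\delta H(w_j))$, and by induction
$$s_jp_j\le W_j\qquad(0\le j\le m).$$

Now fix an integer $d$ with $s_{j-1}<d\le s_j$. We count the steps of $D$ from $d-1$ to $d$, as in Dubins' upcrossing inequality \cite{D}. There is at least one with probability at most $p_{j-1}s_{j-1}/d$. After each such step, another requires $D$ to return to $[0,d-1]$ and then reach $d$, which has conditional probability at most $1-1/d$. So their mean number is at most
$$\frac{p_{j-1}s_{j-1}}{d}\sum_{k\ge0}\Big(1-\frac1d\Big)^k=p_{j-1}s_{j-1}\le W_{j-1}.$$
Each step counted by $Z_n$ lands at a depth in $(s_0,s_m]$. Summing over the $X(w_j)$ values of $d$, and then over $j$, proves the claim.
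\end{proof}

\section{Reversed bridges coupled with $Y$}
By \eqref{eq:mult}, reversing the order of the irreducible pieces of a bridge does not change its probability. We can therefore read the pieces behind the walker from the i.i.d.\ sequence $(\omega_j)_{j\ge1}$.

\begin{prop}\label{prop:Z}
If $\delta>2$, there is $K<\infty$ such that $\E[Z_n\one_G]\le K$ for all $n\ge0$.
\end{prop}

\begin{proof}
Define $s_j$ and $W_j$ by \eqref{eq:W} with $\omega_j$ in place of $w_j$, and put $\Psi=\sum_{j\ge1}X_jW_{j-1}$. Since $\delta>2$, Lemma~\ref{lem:left} gives $\E[\delta H_1]>\E[X_1]$. By Lemma~\ref{lem:sum} in the Appendix, we can fix $a\ge L$ with $\sum_j\E[W_j]<\infty$. As $X_j$ is independent of $W_{j-1}$,
$$K:=\E[\Psi]=\E[X_1]\sum_{j\ge0}\E[W_j]<\infty .$$

Clearly $Z_0=0$, so let $n\ge1$. If $Y_{T_n}>n$, then $T_{n+1}=T_n$ and $Z_n=0$. Thus $Z_n\one_G$ vanishes unless $Y$ begins with a bridge $w$ of length $n$. Write such a bridge, with $\pi(w)>0$, as $w=w_m\cdots w_1$ with irreducible pieces, and let
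$$C_w=\{\omega_1=w_1,\dots,\omega_m=w_m\}.$$
Then $\P(C_w)=\pi(w)$ by \eqref{eq:mult} and Proposition~\ref{prop:cut}, and $\Psi\ge\E_w[Z_n]$ on $C_w$ by Proposition~\ref{prop:back}. For different bridges $w$ of length $n$ the events $C_w$ are disjoint, because $X_1+\dots+X_m=n$ for at most one $m$. Summing over these bridges,
\[\E[Z_n\one_G]\le\sum_w\pi(w)\,\E_w[Z_n]\le\sum_w\E[\Psi\one_{C_w}]\le K.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Remark~\ref{rmk}.i, it suffices to prove the first assertion. Let $B$ be the number of backward steps of $\omega_1$. On $G$, the sum $Z_0+\dots+Z_{n-1}$ counts all the backward steps of $Y$ up to time $T_n$. By \eqref{eq:lln}, Fatou's lemma and Proposition~\ref{prop:Z},
$$\alpha\,\frac{\E[B]}{\E[X_1]}\le\liminf_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\E[Z_i\one_G]\le K,$$
so $\E[B]<\infty$. The bridge $\omega_1$ has at most $X_1+B$ forward steps, and each of its steps of size $0$ is followed within $\omega_1$ by a non-zero step. Hence $\tau_1-\tau_0\le2(X_1+2B)$ has finite mean, and the limit in \eqref{eq:speed} is positive.
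\end{proof}

\section*{Appendix}
The proof of the following lemma is a drift argument of the kind used in Foster's criterion for positive recurrence.

\begin{lem}\label{lem:sum}
Let $(X_j,V_j)_{j\ge1}$ be i.i.d.\ pairs of non-negative random variables with $\E[X_1]<\E[V_1]$. For $a>0$, set $s_0=W_0=a$, $s_j=s_{j-1}+X_j$ and $W_j=W_{j-1}s_j/(s_j+V_j)$. Then $\sum_{j\ge0}\E[W_j]<\infty$ for all sufficiently large $a$.
\end{lem}

\begin{proof}
By monotone convergence, $\eps:=\E[aV_1/(a+V_1)]-\E[X_1]$ is positive for all large $a$. Since $s_j\ge a$,
$$s_jW_j=W_{j-1}\Big(s_j-\frac{s_jV_j}{s_j+V_j}\Big)\le W_{j-1}\Big(s_{j-1}+X_j-\frac{aV_j}{a+V_j}\Big).$$
Both sides are integrable, because $W_{j-1}\le a$ and $\E[X_1]<\infty$. As $(X_j,V_j)$ is independent of $W_{j-1}$,
$$\E[s_jW_j]\le\E[s_{j-1}W_{j-1}]-\eps\,\E[W_{j-1}].$$
Summing over $j$ gives $\eps\sum_{j\ge0}\E[W_j]\le a^2$.
\end{proof}

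\end{document}
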